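\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\T}{\mathbf{\Theta}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremI}{Theorem}
\newtheorem{corollaryI}[theoremI]{Corollary}
\numberwithin{equation}{section}

\title[Theta lifting as Rieffel induction]{Theta lifting as Rieffel induction: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Goffeng, Mesland and \c{S}eng\"un identifies the theta lifting of tempered representations of the smaller member of a type I dual pair with Rieffel induction. We give a short proof which is the same for all such pairs and all local fields of characteristic zero. The hard step is to show that Li's integral is nonzero whenever the theta lift is. We do this by adding hyperbolic planes to the larger space and letting a test function shrink to a point. Doubling, degenerate principal series and theta dichotomy are not needed. The argument also shows that the big theta lift is irreducible or zero.
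\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two reductive subgroups $G'$ and $G$ of a symplectic group over a local field form a \emph{dual pair} if each is the centralizer of the other. Let $\s$ be the space of smooth vectors in the oscillator representation $\omega$. By Howe duality, an irreducible representation $\pi$ of $G$ has at most one irreducible partner $\theta(\pi)$ on $G'$ such that $\theta(\pi)\otimes\pi$ is a quotient of $\s$. If there is none, we put $\theta(\pi)=0$. For unitary $\pi$, Li \cite{Li} proposed to construct the lift of the contragredient $\pi^*$ from the Hermitian form
\begin{equation}\label{eq:Li}
(x\otimes v,y\otimes w)=\int_G\langle x,\omega(g)y\rangle\,\langle v,\pi(g)w\rangle\dd g .
\end{equation}

Extending the equal rank case \cite{MS}, Goffeng, Mesland and \c{S}eng\"un \cite{GMS} recognized \eqref{eq:Li} as the inner product of a representation induced in the sense of Rieffel \cite{Rieffel}. Their main theorem says that this induction computes the theta lift of every tempered representation of the smaller group. Its proof rests on four facts about \eqref{eq:Li} taken from the literature: convergence \cite{Li}, positivity \cite[Theorem A.5]{HLS}, irreducibility of the resulting representation \cite{He}, and non-vanishing of the form when $\theta(\pi^*)\neq0$.

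Irreducibility has a well-known short proof from Howe duality, recorded in the survey \cite{Sengun}, and we reuse it. Non-vanishing is the deep point. The established route goes through doubling zeta integrals, the structure of degenerate principal series, and theta dichotomy; see \cite[Appendix B]{HLS}, \cite[Proposition 16.1]{GI} and \cite[Proposition 11.5]{GQT}. For real unitary groups this route gives non-vanishing only for some signature in a congruence class. Ichino \cite[Proposition 1.2]{Ichino} settled that case by an induction based on the local Gan--Gross--Prasad conjecture. For real quaternionic pairs, non-vanishing appears as a hypothesis in \cite{LW}. We replace these arguments by a single limit computation.

\subsection{A blueprint}
Let $E$ be the tensor product of $\s$ with the smooth vectors of $\pi$. The lift $\theta(\pi^*)$ is nonzero exactly when $E$ has a nonzero $G$-invariant functional $\ell$. So it suffices to show that every such $\ell$ kills the radical of Li's form.

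We add $\dim V$ hyperbolic planes to the space defining $G'$, where $V$ is the space defining $G$. This replaces $G'$ by a larger group $G'_1$, and $E$ by the space of $E$-valued Schwartz functions on $X\simeq\operatorname{End}(V)$. Put $\mu(\Phi)=\int_X\ell(\Phi(\xi))\dd\xi$. There are three steps.
\begin{enumerate}
\item Since $G$ acts properly on the invertible elements of $X$, the functional $\mu$ kills the radical of Li's form for the larger pair.
\item Hence $\mu$, once smoothed by a test function on $G'_1$, is Li's pairing with some Schwartz function $\Psi$.
\item Evaluate this identity on $\delta\otimes e$, where $e\in E$ and $\delta$ shrinks to the point mass at $0\in X$. One side recovers $\ell(e)$. The other tends to $(\Psi(0),e)$, which is Li's form for the original pair.
\end{enumerate}

The ingredients are classical. Going up a Witt tower is due to Rallis \cite{Rallis} and Kudla \cite{Kudla}. The average over orbits in (1) comes from Li's treatment of the stable range \cite{Li}. Step (3) is an elementary instance of the principle, due to Langlands and Casselman, that asymptotics of matrix coefficients detect Jacquet modules. The operator picture of the bimodule in Section \ref{sec:bimodule} is standard in the theory of square-integrable actions \cite{Meyer}. The contribution here is the descent from $G'_1$ to $G'$ that these steps provide.

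\subsection{Main results}
We prove \cite[Theorem 1]{GMS} in its full generality; see Theorem \ref{thm:main}. As in that paper, local fields have characteristic zero.

\begin{theoremI}\label{thm:intro}
Let $(G',G)$ be a type I dual pair over a local field, with $G$ the smaller member. The matrix coefficients of $\omega|_G$ define a $C^*_r(G)$-valued inner product on $\s$, and the completion $\T^r$ is a $(C^*(G'),C^*_r(G))$-correspondence. For every irreducible tempered representation $\pi$ of $G$,
\[
\Ind_G^{G'}(\T^r,\pi)\simeq\theta(\pi^*).
\]
In particular, the left side vanishes exactly when $\pi^*$ does not occur in the theta correspondence.
\end{theoremI}

As usual, a unitary representation is identified here with its space of smooth vectors. The proof gives more; see Corollary \ref{cor:big}.

\begin{corollaryI}
In this situation the big theta lift $\Theta(\pi^*)$ equals $\theta(\pi^*)$.
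\end{corollaryI}

Many cases of the corollary are known. For $p$-adic fields see \cite{GI,CZ,Hanzer}, and for archimedean fields see \cite{LM,CCZ}.

Apart from generalities on Hilbert modules and the formulas of the Schr\"odinger models, we quote three things: Howe duality, which is needed to define $\theta$; the Casselman--Wallach theorem; and the standard estimates involving Harish-Chandra's function $\Xi$. None of them concerns the integral \eqref{eq:Li}, and all four facts listed above are proved below. No result of \cite{GMS} is used. The stable range and global theorems of that paper are separate statements, which we do not treat.

\subsection{Structure of the paper}
Sections \ref{sec:Cstar} and \ref{sec:theta} fix notation and state the quoted results. Section \ref{sec:bimodule} constructs $\T^r$ and shows that the induced representation is $\theta(\pi^*)$ or zero. Section \ref{sec:radical} carries out the blueprint and completes the proof.

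\section{Background on $C^*$-algebras}\label{sec:Cstar}

Inner products are linear in the second variable. Let $G$ be a unimodular locally compact group with left regular representation $\lambda$. The algebra $C^*_r(G)$ is the norm closure of $\lambda(L^1(G))$ in $\mathbb{B}(L^2(G))$. A unitary representation $(\pi,V_\pi)$ is \emph{tempered} if its integrated form extends to $C^*_r(G)$.

We only need concrete Hilbert modules. Let $\mathcal H$ be a Hilbert space, and let $\mathsf X\subset\mathbb{B}(L^2(G),\mathcal H)$ be a closed subspace such that
\begin{equation}\label{eq:concrete}
\mathsf X\cdot C^*_r(G)\subset\mathsf X,\qquad \mathsf X^*\mathsf X\subset C^*_r(G).
\end{equation}
Then $\langle R,S\rangle=R^*S$ makes $\mathsf X$ a Hilbert $C^*_r(G)$-module, whose norm is the operator norm. A strongly continuous action of a locally compact group $G'$ by unitary module maps integrates to $C^*(G')$ \cite[Proposition C.17]{RW}. This makes $\mathsf X$ a \emph{$(C^*(G'),C^*_r(G))$-correspondence}.

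For tempered $\pi$, the form
\[
\langle R\otimes v,S\otimes w\rangle=\langle v,\pi(R^*S)w\rangle
\]
on $\mathsf X\otimes^{\mathrm{alg}}V_\pi$ is positive semi-definite \cite[Section 2.4]{RW}. The group $G'$ acts unitarily on the Hausdorff completion, through the first factor. This is the induced representation $\Ind_G^{G'}(\mathsf X,\pi)$. Note that $\|R\otimes v\|\le\|R\|\,\|v\|$.

\section{Theta correspondence}\label{sec:theta}

\subsection{Type I dual pairs}
Let $F$ be a local field of characteristic zero with normalized absolute value $|\cdot|$. Let $D$ be $F$, a quadratic extension or a quaternion division algebra, with its standard involution. Let $V$ be an $\epsilon$-hermitian and $V'$ a $(-\epsilon)$-hermitian space over $D$, of dimensions $m$ and $m'$. Then $W=\Hom_D(V',V)$ is a symplectic space over $F$. The groups $G$ and $G'$ are the isometry groups of $V$ and $V'$, except that a symplectic group is replaced by its metaplectic cover when the other space has odd dimension.

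Fix a nontrivial character of $F$ and the usual splittings \cite{Kudla94}. We obtain the representation $\rho$ of the Heisenberg group $\mathsf H(W)$ and the representation $\omega$ of $G'\times G$, both on a Hilbert space $\mathcal H_\omega$. In a Schr\"odinger model, $\mathcal H_\omega=L^2(Z)$ and $\s$ is the Schwartz space $\Sch(Z)$, for a Lagrangian $Z\subset W$.

Throughout, $G$ is the \emph{smaller} member, in the sense of dual groups. This implies that $m'\ge m+1$ if $V$ is symplectic, $m'\ge m-1$ if $V$ is orthogonal, and $m'\ge m$ if $D\ne F$. Put
\[
d=\dim_FD,\qquad d_0=\dim_F\{t\in D:\bar t=-\epsilon t\}.
\]
In the three cases we have $d_0=d=1$, $d_0=0$ and $d_0<d$ respectively. So in all cases
\begin{equation}\label{eq:small}
dm'\ge d(m-2)+2d_0+1 .
\end{equation}
This is the only consequence of smallness that we use.

\subsection{Tempered representations}
If $F$ is archimedean, spaces of smooth vectors carry their Fr\'echet topologies and $\widehat\otimes$ is the completed projective tensor product. If $F$ is non-archimedean, all seminorms and linear maps on such spaces count as continuous, and $\widehat\otimes$ is the algebraic tensor product.

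Write $V=U\oplus V_0\oplus U^*$, where $V_0$ is anisotropic and $U,U^*$ are isotropic with dual bases of size $k$. An element $a\in(F^\times)^k$ scales these bases by $a_i$ and $a_i^{-1}$ and fixes $V_0$. Let $A^+\subset G$ consist of the elements (or their lifts) with $|a_1|\ge\dots\ge|a_k|\ge1$. The Cartan decomposition gives $G=CA^+C$ for a compact set $C$. The roots $e_i\pm e_j$, $e_i$ and $2e_i$ have multiplicities $d$, $d(m-2k)$ and $d_0$. So the modulus character of the minimal parabolic subgroup is
\[
\Delta(a)=\prod_{i=1}^k|a_i|^{d(m-2i)+2d_0}.
\]

Let $K\subset G$ be a maximal compact subgroup for which the Iwasawa decomposition holds, and let $\Xi$ be Harish-Chandra's function. Let $\|g\|$ be the operator norm of $g$ for a $K$-invariant norm on $V$. Both functions are bi-$K$-invariant, and they change by a bounded factor under translation by a compact set. We use the following facts, which are insensitive to finite covers and finite extensions of $G$.
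\begin{itemize}
\item[($\Xi$1)] On $A^+$, the function $\Delta^{-1/2}$ is at most a constant times $\Xi$. For every $\varepsilon>0$, the function $\Xi(g)^2\|g\|^{-\varepsilon}$ is integrable on $G$. See \cite[Chapters 4 and 5]{Wallach} and \cite[Section II.1]{Wald03}.
\item[($\Xi$2)] If $\pi$ is tempered, there is a continuous seminorm $\nu_\pi$ on $V_\pi^\infty$ with
\[
|\langle v,\pi(g)w\rangle|\le\nu_\pi(v)\nu_\pi(w)\,\Xi(g).
\]
For $K$-fixed vectors the bound $\|v\|\|w\|\,\Xi(g)$ holds. See \cite[Theorem 2]{CHH} and \cite{Sun}.
\end{itemize}

\subsection{Howe duality}
Suppose for a moment that $F$ is archimedean. A smooth Fr\'echet representation has \emph{moderate growth} if each continuous seminorm $\nu$ satisfies $\nu(ge)\le\|g\|^t\nu'(e)$ for some $t$ and some continuous seminorm $\nu'$. This holds for $\s$ and for the smooth vectors of any unitary representation. Such a representation is \emph{Casselman--Wallach} if its Harish-Chandra module is admissible of finite length. The Casselman--Wallach theorem \cite[Chapter 11]{Wallach} gives:
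\begin{itemize}
\item[(CW)] A continuous intertwiner of Casselman--Wallach representations that is bijective on Harish-Chandra modules is a topological isomorphism.
\end{itemize}

Now let $F$ be arbitrary, and let $\pi$ be an irreducible unitary representation of $G$. Put
\[
E=\s\,\widehat\otimes\,V_\pi^\infty=\Sch(Z,V_\pi^\infty).
\]
It embeds in $L^2(Z,V_\pi)$, whose inner product we denote by $\langle\cdot,\cdot\rangle$. The group $G$ acts diagonally on $E$, while $G'$ and $\mathsf H(W)$ act on the first factor. Let $\I\subset E$ be the closed span of the vectors $ge-e$, for $g\in G$ and $e\in E$. The \emph{big theta lift} of $\pi^*$ is
\[
\Theta(\pi^*)=E/\I .
\]
Its continuous dual is $\Hom_G(\s,V_{\pi^*}^\infty)$, so it is nonzero exactly when $\pi^*$ occurs in the theta correspondence. Howe duality is the following statement.
\begin{itemize}
\item[(HD)] The $G'$-representation $\Theta(\pi^*)$ is admissible of finite length, and it is Casselman--Wallach if $F$ is archimedean. Its maximal semisimple quotient $\theta(\pi^*)$ is irreducible or zero.
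\end{itemize}
For archimedean $F$ this is \cite[Theorems 1, 1A and 2.1]{Howe}; see \cite{Zhu} for the formulation by coinvariants. For non-archimedean $F$ see \cite{Kudla,MVW,Wald90,GT,GS}.

\subsection{The mixed model}\label{sec:mixed}
Let $V'_1=Y\oplus V'\oplus Y^*$, where $Y$ and $Y^*$ are isotropic of dimension $m$, dual to each other and orthogonal to $V'$. This gives a dual pair $(G'_1,G)$, in which $G$ is again the smaller member. Let $N\subset G'_1$ be the unipotent radical of the stabilizer of $Y$, and let $\bar P\subset G'_1$ be the stabilizer of $Y^*$. Multiplication identifies $\bar P\times N$ with an open subset $\bar PN$ of $G'_1$.

Put $X=\Hom_D(Y,V)$. With compatible splittings, the oscillator representation $\omega_1$ of the new pair acts on $\s_1=\Sch(X,\s)\subset L^2(X,\mathcal H_\omega)$. We need three of its standard properties; see \cite[Chapitre 2, II.7]{MVW} and \cite{Kudla,Li}.
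\begin{itemize}
\item[(M1)] For $g\in G$ we have $(\omega_1(g)\Phi)(\xi)=\omega(g)\Phi(g^{-1}\xi)$. The action of $G$ on $X$ preserves Haar measure.
\item[(M2)] For $n\in N$ we have $(\omega_1(n)\Phi)(\xi)=\rho(\tau(n,\xi))\Phi(\xi)$. Here $\tau:N\times X\to\mathsf H(W)$ is continuous and $\tau(n,0)=1$.
\item[(M3)] There is a smooth representation $\sigma$ of $\bar P$ on $\s$ such that
\[
\int_X(\omega_1(p)\Phi)(\xi)\dd\xi=\sigma(p)\int_X\Phi(\xi)\dd\xi\qquad(p\in\bar P).
\]
\end{itemize}
Let us recall why (M3) holds. An element of the Levi subgroup with components $h\in\mathrm{GL}(Y)$ and $g'\in G'$ sends $\Phi$ to a scalar multiple of $\xi\mapsto\omega(g')\Phi(\xi h)$. This gives (M3) on the Levi subgroup. The Fourier transform in $\xi$ exchanges the roles of $Y$ and $Y^*$, and it turns $\int_X$ into evaluation at $0$. So (M2), applied to $Y^*$, shows that $\int_X$ is invariant under the unipotent radical of $\bar P$.

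\section{The local oscillator bimodule}\label{sec:bimodule}

\subsection{The correspondence}
For $x,y\in\s$ and $b\in C_c^\infty(G)$, put
\[
\langle x,y\rangle_G(g)=\langle x,\omega(g)y\rangle,\qquad x\cdot b=\int_Gb(g)\,\omega(g^{-1})x\dd g .
\]
We start with a form of Li's estimate \cite[Theorem 3.2]{Li}.

\begin{lemma}\label{lem:decay}
There are $\varepsilon>0$ and a continuous seminorm $\nu_\omega$ on $\s$ such that
\[
|\langle x,\omega(g)y\rangle|\le\nu_\omega(x)\nu_\omega(y)\,\beta(g),\qquad\text{where }\beta(g)=\Xi(g)\|g\|^{-\varepsilon}.
\]
\end{lemma}

\begin{proof}
The claim is clear for compact $G$, so let $k\ge1$. The operators $\omega(c)^{\pm1}$, $c\in C$, are equicontinuous on $\s$. It therefore suffices to treat $g=a\in A^+$.

Take for $Z$ the sum of $\Hom_D(V',U^*)\simeq(F^{dm'})^k$ and a Lagrangian of $\Hom_D(V',V_0)$. Up to a scalar of modulus one,
\[
(\omega(a)y)(u_1,\dots,u_k,z)=\prod_i|a_i|^{dm'/2}\;y(a_1u_1,\dots,a_ku_k,z).
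\]
Using \eqref{eq:small} in the second step, we get
\[
|\langle x,\omega(a)y\rangle|\le\|x\|_{L^\infty}\|y\|_{L^1}\prod_i|a_i|^{-dm'/2}\le\|x\|_{L^\infty}\|y\|_{L^1}\,\Delta(a)^{-1/2}|a_1|^{-1/2}.
\]
Now apply ($\Xi$1), noting that $\|a\|$ is comparable to a positive power of $|a_1|$.
\end{proof}

By ($\Xi$1), the function $\beta\,\Xi$ is integrable.

\begin{proposition}\label{prop:module}
The form $\langle\cdot,\cdot\rangle_G$ takes values in $C^*_r(G)$ and is positive definite. The completion $\T^r$ of $\s$ is a $(C^*(G'),C^*_r(G))$-correspondence. If $\pi$ is tempered and $v,w\in V_\pi^\infty$, then
\begin{equation}\label{eq:pi}
\langle v,\pi(\langle x,y\rangle_G)w\rangle=\int_G\langle x,\omega(g)y\rangle\,\langle v,\pi(g)w\rangle\dd g .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $|f|\le\gamma$ with $\gamma$ bi-$K$-invariant. For $b_1,b_2\in C_c^\infty(G)$ we have
\[
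|\langle b_1,f*b_2\rangle|\le\int_G\gamma(g)\,\big\langle|b_1|,\lambda(g)|b_2|\big\rangle\dd g\le\|b_1\|_2\|b_2\|_2\int_G\gamma\,\Xi .
\]
Indeed, the middle term does not change when $|b_1|$ and $|b_2|$ are averaged over $K$, and then ($\Xi$2) applies.

Let $f=\langle x,y\rangle_G$, and let $f_n$ be its truncation to $\{\|g\|\le n\}$. By Lemma \ref{lem:decay} and the bound just proved, $\lambda(f_n)$ converges in norm to convolution by $f$. Thus $f\in C^*_r(G)$, with norm at most $\nu_\omega(x)\nu_\omega(y)\int_G\beta\,\Xi$. Moreover $\pi(f)=\lim\pi(f_n)$, which gives \eqref{eq:pi} by ($\Xi$2) and dominated convergence.

Define $R_x:C_c^\infty(G)\to\mathcal H_\omega$ by $R_xb=x\cdot b$. Then
\[
\langle R_xb_1,R_yb_2\rangle=\iint\overline{b_1(s)}\,\langle x,\omega(st^{-1})y\rangle\,b_2(t)\dd s\dd t=\big\langle b_1,\langle x,y\rangle_G*b_2\big\rangle .
\]
So $R_x$ extends to a bounded operator on $L^2(G)$, and
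\[
R_x^*R_y=\langle x,y\rangle_G,\qquad R_{x\cdot b}=R_x\lambda(b),\qquad R_{\omega(g')x}=\omega(g')R_x\quad(g'\in G').
\]
The first identity gives positivity. Definiteness holds because the continuous function $\langle x,x\rangle_G$ has the value $\|x\|^2$ at $1$.

The completion $\T^r$ is therefore the norm closure of $\{R_x:x\in\s\}$, and the first two identities show that it satisfies \eqref{eq:concrete}. By the third, $G'$ acts on $\T^r$ by unitary module maps. This action is strongly continuous, since $\s\to\T^r$ is continuous with dense image.
\end{proof}

The completion is determined by the inner product, so this is the module $\T^r$ of \cite{GMS}.

\subsection{Li's form}
From now on $\pi$ is irreducible and tempered, and we write $L(\pi)=\Ind_G^{G'}(\T^r,\pi)$. Let $\nu$ be the projective tensor product of $\nu_\omega$ and $\nu_\pi$, a continuous seminorm on $E$. Lemma \ref{lem:decay} and ($\Xi$2) give
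\begin{equation}\label{eq:dom}
|\langle e',ge\rangle|\le\nu(e')\nu(e)\,\beta(g)\Xi(g)\qquad(e,e'\in E,\ g\in G).
\end{equation}
Hence Li's form \eqref{eq:Li} extends to the continuous Hermitian form
\[
(e',e)=\int_G\langle e',ge\rangle\dd g
\]
on $E$. Its radical $\N$ is closed and contains $\I$. By \eqref{eq:pi}, the rule $x\otimes v\mapsto R_x\otimes v$ extends to a continuous $G'$-map $j:E\to L(\pi)$ with dense image, satisfying $\langle je',je\rangle=(e',e)$. The kernel of $j$ is $\N$.

\begin{proposition}\label{prop:smooth}
\leavevmode
\begin{enumerate}
\item The map $j$ induces a topological isomorphism $E/\N\simeq L(\pi)^\infty$. If this space is nonzero, it is isomorphic to $\theta(\pi^*)$.
\item Let $\mu$ be a continuous linear functional on $E$ that vanishes on $\N$, and let $f\in C_c^\infty(G')$. Then there is $e_f\in E$ such that
\[
\int_{G'}f(h)\,\mu(he)\dd h=(e_f,e)\qquad\text{for all }e\in E .
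\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Being a quotient of $\Theta(\pi^*)$, the representation $E/\N$ is admissible of finite length by (HD). Let $K'\subset G'$ be a maximal compact subgroup. Each $K'$-isotypic component of $E/\N$ is finite-dimensional and has dense image in the corresponding component of $L(\pi)$. So $j$ is bijective on $K'$-finite vectors. For non-archimedean $F$ this says that $E/\N\simeq L(\pi)^\infty$. For archimedean $F$ both sides are Casselman--Wallach, and (CW) gives the same conclusion.

A unitary representation of finite length is semisimple. Thus $L(\pi)^\infty$ is a semisimple quotient of $\Theta(\pi^*)$, and by (HD) it is zero or $\theta(\pi^*)$.

(2) By (1), we may regard $\mu$ as a continuous functional on $L(\pi)^\infty$. The operator defined by $f$ maps the Hilbert space $L(\pi)$ continuously into $L(\pi)^\infty$. Its composite with $\mu$ is therefore $\langle u_f,\cdot\rangle$ for some $u_f\in L(\pi)$. The map $f\mapsto u_f$ is continuous and antilinear, and it intertwines right translation on $C_c^\infty(G')$ with the action of $G'$. So $u_f$ is a smooth vector, and $u_f=j(e_f)$ for some $e_f\in E$ by (1).
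\end{proof}

\section{The radical of Li's form}\label{sec:radical}

It remains to show that $L(\pi)\ne0$ when $\Theta(\pi^*)\ne0$. We will prove that $\N=\I$.

Everything in Section \ref{sec:bimodule} applies to the pair $(G'_1,G)$ of Section \ref{sec:mixed} and the same $\pi$. For that pair, $E$ becomes
\[
E_1=\s_1\,\widehat\otimes\,V_\pi^\infty=\Sch(X,E),
\]
and (M2) and (M3) remain valid for $E$-valued functions. By (M1), Li's form on $E_1$ is
\begin{equation}\label{eq:Li1}
(\Psi,\Phi)_1=\int_G\int_X\big\langle\Psi(\xi),\,g\,\Phi(g^{-1}\xi)\big\rangle\dd\xi\dd g .
\end{equation}
Denote its radical by $\N_1$.

\subsection{Going up the tower}

\begin{lemma}\label{lem:up}
Let $\ell$ be a continuous $G$-invariant linear functional on $E$. Then the continuous functional
\[
\mu(\Phi)=\int_X\ell(\Phi(\xi))\dd\xi
\]
on $E_1$ vanishes on $\N_1$.
\end{lemma}

\begin{proof}
Let $X^\circ\subset X$ be the set of isomorphisms $Y\to V$. It is open, its complement has measure zero, and $G$ acts properly on it. For $\Phi\in E_1$ and $\xi\in X^\circ$, put
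\[
\Phi^\natural(\xi)=\int_Gg\,\Phi(g^{-1}\xi)\dd g\in E .
\]
This integral converges absolutely in $E$, locally uniformly in $\xi$. Indeed, $g^{-1}$ is the adjoint of $g$ for the form on $V$, so the norm of $g^{-1}\xi$ is at least a constant times $\|g\|$, locally uniformly in $\xi\in X^\circ$. For non-archimedean $F$ the integrand is thus compactly supported. For archimedean $F$ it decays faster than any power of $\|g\|$, because $\Phi$ is Schwartz and $E$ has moderate growth.

Now let $\Phi\in\N_1$. For $\varphi\in C_c^\infty(X^\circ)$ and $e'\in E$, formula \eqref{eq:Li1} gives
\[
0=(\varphi\otimes e',\Phi)_1=\int_{X^\circ}\overline{\varphi(\xi)}\,\langle e',\Phi^\natural(\xi)\rangle\dd\xi .
\]
Hence $\Phi^\natural=0$. Applying the invariant functional $\ell$, we find that
\[
\int_G\ell(\Phi(g^{-1}\xi))\dd g=0\qquad\text{for all }\xi\in X^\circ .
\]
By properness there is a continuous function $c\ge0$ on $X^\circ$ with $\int_Gc(g\xi)\dd g=1$ for all $\xi$. As $\ell\circ\Phi$ is integrable on $X$, Fubini's theorem yields
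\[
\mu(\Phi)=\int_{X^\circ}c(\xi)\int_G\ell(\Phi(g^{-1}\xi))\dd g\dd\xi=0 .\qedhere
\]
\end{proof}

\subsection{Coming back down}

\begin{theorem}\label{thm:radical}
We have $\N=\I$.
\end{theorem}

\begin{proof}
We know that $\I\subset\N$. By the Hahn--Banach theorem, it suffices to show that $\ell(e)=0$ for every continuous $G$-invariant functional $\ell$ on $E$ and every $e\in\N$. Let $\mu$ be as in Lemma \ref{lem:up}. Choose functions $\delta_i\ge0$ in $C_c^\infty(X)$ of integral $1$ whose supports shrink to $\{0\}$, and put $\Phi_i=\delta_i\otimes e$. We compute two limits.

First, let $\Psi\in E_1$. Substituting $g\xi$ for $\xi$ in \eqref{eq:Li1} gives
\[
(\Psi,\Phi_i)_1=\int_G\int_X\delta_i(\xi)\,\langle\Psi(g\xi),ge\rangle\dd\xi\dd g .
\]
For each $g$, the inner integral tends to $\langle\Psi(0),ge\rangle$. By \eqref{eq:dom} it is bounded by the integrable function $\sup_X\nu(\Psi)\cdot\nu(e)\,\beta(g)\Xi(g)$. So dominated convergence gives
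\begin{equation}\label{eq:lim1}
\lim_i\,(\Psi,\Phi_i)_1=(\Psi(0),e)=0,
\end{equation}
where the last equality holds because $e\in\N$.

Second, let $p\in\bar P$ and $n\in N$. By (M3) and (M2),
\[
\mu(pn\,\Phi_i)=\ell\Big(\sigma(p)\int_X\delta_i(\xi)\,\rho(\tau(n,\xi))e\dd\xi\Big).
\]
Since $\tau(n,0)=1$, the integral tends to $e$ in $E$, uniformly for $n$ in a compact set. Therefore
\begin{equation}\label{eq:lim2}
\lim_i\mu(pn\,\Phi_i)=\ell(\sigma(p)e)=:\kappa(pn),
\end{equation}
uniformly on compact subsets of the open set $\bar PN$. The function $\kappa$ is continuous, and $\kappa(1)=\ell(e)$.

Now let $f\in C_c^\infty(\bar PN)$. By Lemma \ref{lem:up}, Proposition \ref{prop:smooth}(2) applies to the pair $(G'_1,G)$ and the functional $\mu$. It provides $\Psi_f\in E_1$, independent of $i$, such that
\[
\int_{G'_1}f(h)\,\mu(h\Phi_i)\dd h=(\Psi_f,\Phi_i)_1 .
\]
Let $i\to\infty$. By \eqref{eq:lim2} and \eqref{eq:lim1}, we obtain $\int f\kappa=0$. As $f$ was arbitrary, $\kappa=0$, and so $\ell(e)=0$.
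\end{proof}

\subsection{The main theorem and big theta}

\begin{theorem}\label{thm:main}
Let $(G',G)$ be a type I dual pair over $F$ with $G$ the smaller member. Then $\T^r$ is a $(C^*(G'),C^*_r(G))$-correspondence, and for every irreducible tempered representation $\pi$ of $G$ we have
\[
\Ind_G^{G'}(\T^r,\pi)^\infty\simeq\Theta(\pi^*)=\theta(\pi^*).
\]
\end{theorem}

\begin{proof}
The first claim is Proposition \ref{prop:module}. By Proposition \ref{prop:smooth}(1) and Theorem \ref{thm:radical},
\[
L(\pi)^\infty\simeq E/\N=E/\I=\Theta(\pi^*).
\]
If this space is zero, so is its quotient $\theta(\pi^*)$. Otherwise it is isomorphic to $\theta(\pi^*)$ by Proposition \ref{prop:smooth}(1).
\end{proof}

This proves Theorem \ref{thm:intro}. Since the contragredient of a tempered representation is tempered, we also obtain the following.

\begin{corollary}\label{cor:big}
The big theta lift of an irreducible tempered representation of the smaller member of a type I dual pair is either zero, or irreducible and unitarizable.
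\end{corollary}

For non-archimedean $F$, irreducibility of the big theta lift is shown in \cite[Section 4.3]{GMS} to be equivalent to a condition on the radical of Li's form. Theorem \ref{thm:radical} says that, for tempered representations, this condition always holds.

\end{document}
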